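\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\R{{\bf R}}
\def\H{{\bf H}}
\def\cL{{\cal L}}
\newtheorem{lemma}{Lemma}
\def\eproof{\hfill\rule{3mm}{3mm}\medskip}

\title{Orthospectra of Geodesic Laminations and the Rogers Dilogarithm: a Proof by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A geodesic lamination cuts the geodesics of a finite area hyperbolic surface into arcs. Bridgeman expressed the distribution of their lengths in terms of the orthospectrum, with each orthogeodesic contributing a Rogers dilogarithm to the total mass. We give a short proof of his theorem. A reflection replaces the length of an arc by $\log(y/x)$, where $x,y$ are the ideal endpoints of its geodesic, and one integration by parts then gives the dilogarithm.
\end{abstract}

\section{Introduction}

Let $S$ be a connected complete hyperbolic surface of finite area, possibly with geodesic boundary, and let $\lambda$ be a non-empty geodesic lamination containing $\partial S$. We write $|\chi(S)|=\mathrm{Area}(S)/2\pi$, so that the volume measure $\Omega$ on the unit tangent bundle $T_1(S)$ has mass $4\pi^2|\chi(S)|$. Follow the geodesic through $v\in T_1(S)$ in both directions until it meets $\lambda$ transversely, and call the length of the resulting arc $L(v)$. The object of study is the distribution $M_\lambda=L_*\Omega$.

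Write $S_\lambda$ for $S$ cut open along $\lambda$. Its ideal vertices are the {\em $\lambda$-cusps}, and $N_\lambda$ is their number. Its {\em orthogeodesics} are the unoriented geodesic arcs which meet $\partial S_\lambda$ at right angles at both ends. Their lengths $l_i$, listed with multiplicity, form the {\em $\lambda$-orthospectrum}.

Bridgeman \cite{B11} wrote $M_\lambda$ as a sum over the $\lambda$-cusps and the orthogeodesics. The hard step is to find the mass of an orthogeodesic term. In \cite{B11} a long integration produces three dilogarithms, which are then reduced to one using functional equations, and the cusp term is taken from Bridgeman--Dumas \cite{BD07}. Calegari \cite{Cal11} found a shorter derivation of the mass. He cuts an ideal quadrilateral into four triangles, relates three integrals of harmonic functions over them, differentiates one of these in the cross-ratio, and fixes a constant of integration by a limiting value. His note does not treat the distribution $M_\lambda$ or the cusp term.

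Here the mass is computed in two displayed lines (Lemma \ref{mass}). The length of an arc is the average of two positive terms which are exchanged by reflection in the orthogeodesic. One of them is $\log(y/x)$, and its integral in $y$ is already twice the derivative of the Rogers function. No dissection, differentiation in a parameter or functional equation is needed. At a cusp the other term vanishes, so the same formula gives the cusp density.

The decomposition in Section \ref{decomp} and the substitution in Section \ref{density} follow \cite{B11}, and we include their proofs. The closest precedent for the symmetry argument is in Bridgeman--Tan \cite{BT14}. In computing a second moment, they split the same length into two logarithms of cross-ratios and use the map $z\mapsto b/z$ to identify the integrals of their squares. We use a different splitting and a different involution, chosen so that the surviving term does not involve the shape of the quadrilateral.

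\section{The Rogers Dilogarithm}
The Rogers function \cite{Rog07} is $\cL(x)=\mathrm{Li}_2(x)+\frac12\log x\log(1-x)$, where $\mathrm{Li}_2(x)=\sum_{n\geq1}x^n/n^2$. It extends continuously to $[0,1]$, with $\cL(0)=0$ and $\cL(1)=\pi^2/6$. Beyond these values we need only its derivative,
\begin{equation}
2\cL'(x)=-\frac{\log x}{1-x}-\frac{\log(1-x)}{x}.
\label{deriv}
\end{equation}

\section{Statement of Results}

{\bf Main Theorem} (Bridgeman \cite{B11})
{\em There is a function $\rho:\R^2\to\R$, independent of $S$ and $\lambda$, such that $M_\lambda$ is the measure on $(0,\infty)$ given by
$$dM_\lambda=\left(\frac{4N_\lambda t^2}{\sinh^2t}+\sum_i\rho(l_i,t)\right)dt,$$
and for every $l>0$
$$\int_0^\infty\rho(l,t)\,dt=8\cL\left(\frac{1}{\cosh^2\frac l2}\right).$$
In particular, once the area of $S$ is fixed, $M_\lambda$ is determined by the $\lambda$-orthospectrum.}

\medskip
The proof uses three classical facts. The first two are stated for connected complete hyperbolic surfaces of finite area without boundary. When $\partial S\neq\emptyset$ we apply them to the double of $S$.
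\begin{enumerate}
\item[(A)] A geodesic lamination has zero area \cite[\S8.5]{Thu}.
\item[(B)] The geodesic flow is ergodic \cite{Hop39}.
\item[(C)] In the upper half-plane $\H^2$, describe a unit vector by the ordered endpoints $(x,y)$ of its geodesic and an arclength coordinate $s$ along it. Then $d\Omega=2\,d\nu\,ds$, where
$$d\nu=\frac{dx\,dy}{(y-x)^2}$$
is invariant under all real M\"obius maps \cite{Nic89}.
\end{enumerate}

\section{Length Spectrum Identity}\label{identity}
We will see in Lemmas \ref{mass} and \ref{dens} that $4t^2dt/\sinh^2t$ has mass $2\pi^2/3$. Since $M_\lambda$ has mass $4\pi^2|\chi(S)|$, the two formulas of the Main Theorem give Bridgeman's identity
$$\sum_i\cL\left(\frac{1}{\cosh^2\frac{l_i}2}\right)=\frac{\pi^2}{12}\left(6|\chi(S)|-N_\lambda\right).$$
This recovers $N_\lambda$ from the area and the orthospectrum. Thus the last sentence of the theorem follows from the two formulas, which we now prove.

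\section{Arcs Crossing an Ideal Quadrilateral}
For $0<b\leq1$ we let $p_b$ be the pair of geodesics in $\H^2$ with endpoints $0,b$ and $1,\infty$. Any two disjoint geodesics at distance $l\geq0$ are carried by an isometry to $p_b$, with
$$b=\frac{1}{\cosh^2\frac l2}.$$
If $l=0$, we send the three endpoints to $0,1,\infty$, with the common one going to $1$. If $l>0$, we first place the endpoints at $\pm1$ and $\pm e^l$. The map $z\mapsto\frac{2e^l}{e^l+1}\cdot\frac{z+1}{z+e^l}$ then takes $-1,1,e^l,-e^l$ to $0,b,1,\infty$.

A geodesic crosses both members of $p_b$ exactly when its endpoints $x<y$ give a point of
$$R_b=(0,b)\times(1,\infty).$$
We denote the distance between the two crossings by $L_b(x,y)$, and set
$$\sigma(z)=\frac{z-b}{z-1}.$$
For $b=1$ this is the constant $1$. For $b<1$ it is the M\"obius involution exchanging $0$ with $b$ and $1$ with $\infty$, and it maps each of the intervals $(0,b)$ and $(1,\infty)$ onto itself. Geometrically, it is the boundary map of the reflection in the common perpendicular of $p_b$.

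\begin{lemma}\label{length}
For $0<b\leq 1$ and $(x,y)\in R_b$,
$$2L_b(x,y)=\log\frac yx+\log\frac{\sigma(y)}{\sigma(x)}.$$
The first term is positive. The second is positive if $b<1$ and zero if $b=1$.
\end{lemma}

{\bf Proof:} The signs follow from the description of $\sigma$. The isometry $m(z)=(z-x)/(y-z)$ takes the geodesic from $x$ to $y$ to the imaginary axis. A semicircle with real endpoints $u<0<w$ meets this axis at height $\sqrt{|uw|}$. Hence $2L_b$ is the absolute value of the logarithm of
$$\left|\frac{m(\infty)\,m(1)}{m(0)\,m(b)}\right|=\frac yx\cdot\frac{(1-x)(y-b)}{(y-1)(b-x)}=\frac yx\cdot\frac{\sigma(y)}{\sigma(x)},$$
and this number exceeds $1$.
\eproof

\section{Decomposition of the Measure}\label{decomp}
We define a measure $\mu_b$ on $(0,\infty)$ by giving its value on Borel functions $\phi\geq0$:
\begin{equation}
\mu_b(\phi)=4\int_{R_b}\phi(L_b)\,L_b\,d\nu.
\label{mub}
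\end{equation}

\begin{lemma}\label{sum}
With $b_i=1/\cosh^2(l_i/2)$, we have $M_\lambda=N_\lambda\,\mu_1+\sum_i\mu_{b_i}$.
\end{lemma}

{\bf Proof:} Let $\tilde S\subseteq\H^2$ be the universal cover, $\Gamma$ the deck group and $\tilde\lambda$ the preimage of $\lambda$. The components of $\tilde S-\tilde\lambda$ are convex. There are countably many of them, each bounded by countably many leaves. We call two distinct leaves {\em adjacent} if they bound a common component. The $\Gamma$-orbits of unordered adjacent pairs correspond to the orthogeodesics when the distance is positive (take the common perpendicular), and to the $\lambda$-cusps when it is zero.

For an adjacent pair $p$, let $C_p$ be the set of unit vectors tangent to an open geodesic segment joining its two leaves, in either direction. By convexity such a segment misses $\tilde\lambda$. Thus the sets $C_p$ are disjoint, and on $C_p$ the lift of $L$ is the length of the segment.

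These sets cover almost all of $T_1(\tilde S)$. Indeed, by (A) almost every vector is based off $\lambda$. The vectors whose geodesic crosses $\lambda$ within unit time include a non-empty open set, so by (B) almost every geodesic meets $\lambda$ in both forward and backward time. In $\tilde S$, the first leaves met in the two directions form an adjacent pair.

An element of $\Gamma$ preserving $p$ permutes its three or four endpoints. It therefore has finite order, and is trivial as $\Gamma$ is torsion-free. So if we choose one $p$ from each orbit, the sets $C_p$ project injectively onto a partition of $T_1(S)$, up to measure zero.

Finally we move $p$ to $p_b$ and apply (C). Integrating in $s$ gives a factor $L_b$, and the two directions give a factor $2$. Hence $\int_{C_p}\phi(L)\,d\Omega=\mu_b(\phi)$, and we sum over the orbits.
\eproof

\section{The Mass Calculation}

\begin{lemma}\label{mass}
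For $b<1$ the mass of $\mu_b$ is $8\cL(b)$. The mass of $\mu_1$ is $4\cL(1)=2\pi^2/3$.
\end{lemma}

{\bf Proof:} For $0<x<1$, integration by parts and equation (\ref{deriv}) give
$$\int_1^\infty\frac{\log(y/x)}{(y-x)^2}\,dy=-\frac{\log x}{1-x}+\int_1^\infty\frac{dy}{y(y-x)}=-\frac{\log x}{1-x}-\frac{\log(1-x)}{x}=2\cL'(x).$$
If $b<1$, the map $(x,y)\mapsto(\sigma(x),\sigma(y))$ preserves $R_b$ and $\nu$, and exchanges the two positive terms in Lemma \ref{length}. They therefore have the same integral, and the mass is
$$4\int_{R_b}L_b\,d\nu=4\int_{R_b}\log\frac yx\,d\nu=8\int_0^b\cL'(x)\,dx=8\cL(b).$$
If $b=1$ the second term is absent, and we obtain half of this value.
\eproof

\section{The Density $\rho$}\label{density}

\begin{lemma}\label{dens}
We have $d\mu_1=4t^2dt/\sinh^2t$. For $b<1$ the measure $\mu_b$ also has a density.
\end{lemma}

{\bf Proof:} In both cases we replace the variable $y$ in (\ref{mub}) by $t=L_b(x,y)$.

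If $b=1$ then $y=xe^{2t}$ by Lemma \ref{length}. The region $R_1$ becomes $t>0$, $e^{-2t}<x<1$, and $d\nu=dx\,dt/(2x\sinh^2t)$. Therefore
$$\mu_1(\phi)=\int_0^\infty\frac{2t\,\phi(t)}{\sinh^2t}\left(\int_{e^{-2t}}^1\frac{dx}{x}\right)dt=\int_0^\infty\phi(t)\,\frac{4t^2}{\sinh^2t}\,dt.$$

If $b<1$ then $2\partial_yL_b$ is the logarithmic derivative of $y\sigma(y)=y+(1-b)+\frac{1-b}{y-1}$. On $(1,\infty)$ it vanishes only at $y_0=1+\sqrt{1-b}$. Thus the substitution is valid on each side of the line $y=y_0$. It shows that $\mu_b$, for $b=1/\cosh^2(l/2)$, has density
$$\rho(l,t)=4t\int_0^b\ \sum_{y}\frac{1}{(y-x)^2\,|\partial_yL_b(x,y)|}\ dx,$$
where the sum is over the at most two $y\in(1,\infty)-\{y_0\}$ with $L_b(x,y)=t$.
\eproof

As $\mu_b$ has finite mass, $\rho(l,t)$ is finite for almost every $t$. We set it equal to $0$ at the remaining $t$, and whenever $l\leq0$ or $t\leq0$. Lemmas \ref{sum} and \ref{dens} now give the formula for $dM_\lambda$, and Lemma \ref{mass} gives the mass of $\rho(l,t)\,dt$. Together with Section \ref{identity}, this proves the Main Theorem.
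\eproof

\end{document}
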